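\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\ord}{\operatorname{ord}}

\title[Sets without tangents]{A lower bound for the smallest set without tangents
in a plane of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonempty set of points in a finite projective plane is called a set without
tangents if no line meets it in exactly one point. The minimum size of such a set
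in $\PG(2,p)$ is unknown. For primes $p\geq7$, Blokhuis, Seress and Wilbrink placed
it between $p+\frac14\sqrt{2p}+2$ and $2p-2$.

We prove that the minimum exceeds $53p/44$ for every odd prime $p\equiv2\pmod3$.
For $p\equiv1\pmod3$, a set without tangents satisfies the same bound unless more
than $3p/4$ of its trisecants touch a common conic. For the proof, we attach a
singular plane curve to the dual line arrangement, and compare the genus of one of
its components with the number of its rational points.
\end{abstract}

\maketitle

\section{Introduction}

A basic extremal problem in finite geometry asks how small a point set can be if
no line meets it exactly once. A nonempty subset of $\PG(2,q)$ with this property
is called a {\it set without tangents}, and we write $u_q$ for the minimum size of
such a set. In coding theory, $u_q$ is the stopping distance of the parity-check
matrix formed by the lines of the plane (see \cite{KV}). These sets also occur in
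recent work on two-colorings of the plane \cite{BMSW}.

The lines through one point of the set show that $u_q\geq q+2$. Hyperovals attain
this bound when $q$ is even. For odd $q$ the problem is open. Blokhuis, Seress and
Wilbrink \cite{BSW} proved that
$$u_q\geq q+\tfrac14\sqrt{2q}+2,$$
and constructed examples with $2q-2$ points for $q\geq7$. We know of no better
lower bound for large primes in the literature. See \cite{VdV} for small planes.

Our purpose is to raise the coefficient of the main term to
$53/44=6/5+1/220$ in planes of prime order. A {\it trisecant} of a set is a line
containing exactly three of its points. The main result reads as follows.

\begin{thm}\label{Main}
Let $p\geq5$ be a prime and $S$ a set without tangents in $\PG(2,p)$.
\begin{enumerate}
\item If $p\equiv2\pmod3$, then $|S|>53p/44$.
\item If $p\equiv1\pmod3$ and $|S|\leq53p/44$, then more than $3p/4$ trisecants of
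$S$ touch a common irreducible conic defined over $\bF_p$, and $5|S|\geq6p+18$.
\end{enumerate}
\end{thm}

Theorem \ref{Main} does not determine $u_p$, even asymptotically. Also, we have not
been able to exclude the configurations described in (2).

Our proof starts from Segre's lemma of tangents and his envelope of an arc
\cite{S1,S2}. Ball and Csajb\'ok \cite{BC} have applied that lemma to sets which
are not arcs. The idea of combining the envelope with the method of St\"ohr and
Voloch \cite{SV} is due to Voloch \cite{V}, who used it for arcs over prime fields.
In our situation the envelope is highly singular and may be nonreduced. We use a
differential invariant to find a simple component which is not a line. The genus
formula for this component accounts for the coefficient $6/5$. We pass this value by
showing that the component would have too many rational points for its genus.

The bound extends to the stopping distance in higher dimensions.

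\begin{cor}\label{high}
Let $p\equiv2\pmod3$ be an odd prime and $n\geq2$. If a nonempty set
$S\subset\PG(n,p)$ meets no line in exactly one point, then
$$|S|>\left(\frac{53p}{44}-2\right)\frac{p^{n-1}-1}{p-1}.$$
\end{cor}

The paper is arranged as follows. In \S\ref{prel} we fix notation and prove two
lemmas on plane curves. In \S\ref{curve} we construct the envelope, and in
\S\ref{simple} we find a simple nonlinear component of it. In \S\ref{det} we prove
Theorem \ref{Main} and Corollary \ref{high}.

\section{Preliminaries}\label{prel}

In this section, we restate the problem in terms of line arrangements and prepare
the tools from curve theory. Our general references are \cite{OT} for arrangements
and \cite{HKT} for curves.

Let $p\geq5$ be a prime and $k$ an algebraic closure of $\bF_p$. We work in
$\bP^2=\bP^2_k$, and {\it rational} always means defined over $\bF_p$.
The dual of a set $S$ without tangents is an arrangement $\cA$ of $d=|S|$ rational
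lines. Fix a rational defining form $\alpha_H$ for each $H\in\cA$, and set
$Q=\prod_{H\in\cA}\alpha_H$. Let $m_P$ be the number of lines of $\cA$ through a
point $P$. We call $P$ a {\it triple point} if $m_P=3$.

Every intersection point of $\cA$ is rational, and no rational point has $m_P=1$.
Thus the intersection points on $H\in\cA$ are exactly its $p+1$ rational points. In
particular, $\cA$ is not a pencil. Setting $e=d-p-2$, we have
$$\sum_{P\in H(\bF_p)}(m_P-2)=e\qquad(H\in\cA).$$
{\it Until the end of the proof of Theorem \ref{Main}, we assume $d\leq53p/44$.}
This implies
\begin{equation}\label{small}
4(e+2)<p .
\end{equation}

Let $C\subset\bP^2$ be an irreducible curve of degree $c$ with $2\leq c<p$, and let
$\gamma$ be the genus of its normalization. A {\it branch} $b$ of $C$ is a point of
the normalization. A local parameter $t$ at $b$ gives a parametrization
$\bx(t)\in k[[t]]^3$ with $\bx(0)\neq0$, and the point $\bx(0)$ is the {\it center}
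of $b$. For a form $F$ we put $v_b(F)=\ord_tF(\bx(t))$. If $F$ does not vanish on
$C$, then $\sum_bv_b(F)=c\deg F$.

All lines through the center, except the tangent line of $b$, have the same value
$r_b$ of $v_b$. The multiplicity of $C$ at a point is the sum of $r_b$ over the
branches centered there. Since $r_b\leq c<p$, the cross product $\bx\times\bx'$ has
order exactly $r_b-1$, where $\bx'=d\bx/dt$.

A component of a curve is {\it simple} if it occurs with multiplicity one. We use the
adjunction formula in the following form.

\begin{lem}\label{adj}
Let $C$ as above be a simple component of the curve $F=0$. For each branch $b$,
there is a nonzero $\lambda\in k((t))$ with
$\nabla F(\bx)=\lambda\,\bx\times\bx'$. The numbers $\lambda_b=\ord_t\lambda$ satisfy
$$\sum_b\lambda_b=c(\deg F-3)-(2\gamma-2),\qquad
\lambda_b\geq r_b(\mu-2)+1\geq0,$$
where $\mu$ is the multiplicity of $F$ at the center of $b$.
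\end{lem}

\begin{proof}
Since $C$ is simple, $\nabla F(\bx)\neq0$. This vector is orthogonal to $\bx$ and
$\bx'$ by Euler's formula and the chain rule. Hence $\lambda$ exists. The expression
$\lambda/dt$ is independent of $t$, and it is multiplied by $\rho^{\deg F-3}$ when
$\bx$ is multiplied by $\rho$. So it is a meromorphic section of
$\cO(\deg F-3)\otimes\Omega^{-1}$ on the normalization, which gives the equality.

The partial derivatives of $F$ have multiplicity at least $\mu-1$ at the center.
Thus $\lambda_b\geq r_b(\mu-1)-(r_b-1)$. This is nonnegative because $r_b=1$ when
$\mu=1$.
\end{proof}

The next lemma is a variant of the St\"ohr--Voloch bound \cite{SV}, and the proof
follows their method. We give it in full because we count branches which need not be
rational, and because the system of cubics need not be classical on $C$.

\begin{lem}\label{SV}
Assume $c\geq3$ and $p>\max(2c,9)$. If $N$ distinct branches of $C$ have rational
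centers, then
$$8N\leq28(2\gamma-2)+3c(p+8).$$
\end{lem}

\begin{proof}
Let $K=k(x,y)$ be the function field of $C$, where $x,y$ are the standard affine
coordinates. Differentiation with respect to a separating variable has field of
constants $K^p$, and $[K:K^p]=p$. Elements of $K$ are linearly independent over $K^p$
if and only if their Wronskian is nonzero.

No conic contains $C$. So the polynomials of degree at most two have a $k$-basis
with distinct orders $j_0<\cdots<j_5\leq2c<p$ at a fixed affine branch. The leading
coefficient of their Wronskian is a nonzero multiple of $\prod_{a<a'}(j_{a'}-j_a)$.
Therefore no nonzero polynomial of degree at most two over $K^p$ vanishes at $(x,y)$.
It follows that any cubic over $K^p$ vanishing at $(x,y)$ is irreducible. Two
nonproportional ones would give $[K:K^p]\leq9$ by B\'ezout's theorem. Hence some nine
of the ten monomials of degree at most three are independent over $K^p$.

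Homogenize these nine monomials to cubic forms, and let $\bm$ be the vector of their
values at $\bx(t)$. Write $\bm^p$ for the vector of the $p$-th powers of its entries.
We set
$$W=\det(\bm^p,\bm,\bm',\ldots,\bm^{(7)}).$$
The vectors $\bm,\ldots,\bm^{(8)}$ are linearly independent. If $W=0$, then
$\bm^p=\sum_{i\leq j}a_i\bm^{(i)}$ with $j\leq7$ and $a_j\neq0$. Differentiating, we get
a nontrivial relation among $\bm,\ldots,\bm^{(j+1)}$, a contradiction. Thus $W\neq0$.

The expression $W\,(dt)^{28}$ is independent of $t$, and it is multiplied by
$\rho^{3(p+8)}$ when $\bx$ is multiplied by $\rho$. So the orders of $W$ at all
branches, which are nonnegative, add up to $28(2\gamma-2)+3c(p+8)$.

Suppose that the center of $b$ is rational. We may take $\bx(0)\in\bF_p^3$. Then
$\bm^p\equiv\bm(0)\pmod{t^p}$, while Taylor's formula gives
$$\bm(0)\equiv\sum_{i=0}^7\frac{(-t)^i}{i!}\,\bm^{(i)}(t)\pmod{t^8}.$$
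Hence $\ord_tW\geq8$, and the assertion follows.
\end{proof}

\section{Construction of the curve $G$}\label{curve}

In this section, we attach to $\cA$ a curve of degree $2e$. It is the analogue of
Segre's envelope of an arc.

\subsection{Defining equation of $G$}
Set $U=(x,y,z)\times(x^p,y^p,z^p)$. It vanishes exactly at the rational points.
On $H\in\cA$, both factors of $U$ are orthogonal to the constant vector
$\nabla\alpha_H$. Hence $U=c_H\nabla\alpha_H$ on $H$, where $c_H$ is a form of degree
$p+1$ on $H$ with a simple zero at each rational point. Since
$\nabla Q=(Q/\alpha_H)\nabla\alpha_H$ on $H$, there is a nonzero form $g_H$ of degree
$e$ on $H$ such that
\begin{equation}\label{g}
\nabla Q=g_HU\ \text{ on }H,\qquad
\operatorname{div}g_H=\sum_{P\in H(\bF_p)}(m_P-2)P.
\end{equation}
A rational change of coordinates multiplies all $g_H$ by the same nonzero constant.
In the chart $z=1$, the first formula gives
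\begin{equation}\label{aff}
Q_x=g_H\,(y-y^p),\qquad Q_y=g_H\,(x^p-x)\qquad\text{on }H.
\end{equation}

\begin{prop}\label{G}
We have $e\geq1$, and there is a form $G$ of degree $2e$ such that $G|_H=g_H^2$ for
all $H\in\cA$.
\end{prop}

\begin{proof}
Let $P$ be an intersection point. We move it to the origin and put $m=m_P$.

Suppose $m=2$. We may write $Q=xyR$ with $R(P)\neq0$. By \eqref{aff}, the value
$g_H(P)$ is $R(P)$ for the line $x=0$ and $-R(P)$ for the line $y=0$. This change of
sign is Segre's lemma of tangents. The squares agree at $P$, so they are the
restrictions of one polynomial.

Suppose $m\geq3$. By Lagrange interpolation, a homogeneous polynomial in $x,y$ of any
degree $j\geq m-1$ can be given arbitrary restrictions of degree $j$ on the $m$ lines
through $P$. Each $g_H^2$ vanishes at $P$ to order $2m-4\geq m-1$. So these squares are
again the restrictions of one polynomial.

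Therefore the $g_H^2$ form a section of $\cO(2e)$ on the curve $Q=0$. It extends to
$\bP^2$ because $H^1(\bP^2,\cO(2e-d))=0$.

If $e=0$, then all intersection points are double. Thus the $g_H$ are nonzero constants
with $g_H=-g_{H'}$ whenever $H\neq H'$. This is impossible since $d\geq3$ and $p$ is odd.
\end{proof}

We write $G$ also for the curve $G=0$. No line of $\cA$ is a component of it.

\subsection{Singularities of $G$ on $\cA$}

\begin{lem}\label{sing}
Let $P$ be a point of $G$ lying on a line $H\in\cA$. Put $m=m_P$, and let $\mu$ be the
multiplicity of $G$ at $P$.
\begin{enumerate}
\item The point $P$ is rational, $m\geq3$, and $G$ meets $H$ at $P$ with multiplicity
$2m-4$.
\item If $m\geq4$, then $\mu\geq m$.
\item If $m=3$, then $P$ is an ordinary node of $G$. Its two tangent lines do not belong
to $\cA$, and neither is rational if $p\equiv2\pmod3$.
\end{enumerate}
\end{lem}

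\begin{proof}
Assertion (1) follows from \eqref{g}, and it gives $\mu\leq2m-4$. If $\mu<2m-4$, then
the lowest form of $G$ at $P$ vanishes on all $m$ lines, so $\mu\geq m$. This proves
(2), and shows that $\mu=2$ when $m=3$.

For $m=3$, choose rational coordinates with $P=(0,0)$ and $Q=xy(x+y)R$. By \eqref{aff},
the lowest terms of $g_H$ on the lines $x=0$, $y=0$ and $x+y=0$ are $R(P)y$, $-R(P)x$
and $R(P)x$, respectively. Hence the lowest form of $G$ is
$$R(P)^2(x^2+xy+y^2).$$
Its discriminant is $-3$ up to a nonzero square. Since $-3$ is a nonsquare in $\bF_p$
for $p\equiv2\pmod3$, we obtain (3).
\end{proof}

\section{Existence of a simple nonlinear component}\label{simple}

In this section, we prove the following.

\begin{prop}\label{exist}
The curve $G$ has a simple component of degree at least two.
\end{prop}

\subsection{The quadratic form $V$}
By \eqref{small} we have $d+2e<2p$. So we may take as the line at infinity a rational
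line which is not a component of $QG$. We regard $Q$ and $G$ as polynomials in $x,y$ of
degrees $d$ and $2e$. With new constants $\xi,\eta$, we set
$$X=x^p-x,\qquad Y=y^p-y,\qquad u=X\eta-Y\xi,$$
$$\theta=X\partial_x+Y\partial_y,\qquad D=\xi\partial_x+\eta\partial_y .$$
Then
\begin{equation}\label{comm}
Du=0,\qquad\theta u=-u,\qquad D\theta=\theta D-D.
\end{equation}
Moreover, $\theta\alpha=\alpha^p-\alpha$ for every rational polynomial $\alpha$ of
degree one. In particular, $\theta$ is a logarithmic derivation of $\cA$.

Let $f=Q/\sqrt G$, an element of the field $k(x,y)(\sqrt G)$. We define
$$V=\frac{2fD^2f-(Df)^2+u^2}{f^2},\qquad\varphi=-\frac{\theta f+2f}{f^2}.$$
Up to a constant factor, $V$ is the classical expression for the potential of a second
order differential equation in terms of the product $f$ of two solutions and their
Wronskian $u$. If we put
$$L=\frac{DQ}{Q}-\frac{DG}{2G},\qquad
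\Lambda=\frac{\theta Q}{Q}-\frac{\theta G}{2G}+2,$$
then
\begin{equation}\label{rat}
V=2DL+L^2+\frac{Gu^2}{Q^2},\qquad\varphi=-\frac{\Lambda}{f},\qquad
\varphi^2=\frac{G\Lambda^2}{Q^2}.
\end{equation}
Thus $V$ is a quadratic form in $w=(\xi,\eta)$ over $k(x,y)$. We write $V(\cdot,\cdot)$
for the symmetric bilinear form with $V(w,w)=V$, and $\det V$ for its determinant.

Let $\vartheta=(X,Y)$. The linear form $u$ vanishes at $w=\vartheta$, so
$$f^2V(\vartheta,w)=2f\,\theta Df-\theta f\,Df.$$
Substituting $\theta Df=D\theta f+Df$ and $\theta f=-2f-\varphi f^2$, we obtain
\begin{equation}\label{polar}
V(\vartheta,w)=-2fD\varphi-3\varphi Df.
\end{equation}

\begin{lem}\label{onA}
The coefficients of $V$ and the function $\varphi$ have no pole along any $H\in\cA$, and
$\det V+9\varphi^2$ vanishes on $H$.
\end{lem}

\begin{proof}
Since $G$ does not vanish on $H$, the extension by $\sqrt G$ is unramified along $H$. We
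work in a valuation ring lying over $H$. It is preserved by $\partial_x$ and
$\partial_y$. Its maximal ideal is $(f)$, and this ideal is preserved by $\theta$. All
congruences below are modulo $f$.

By \eqref{aff} and Proposition \ref{G}, we have $Df\equiv\sigma u\not\equiv0$ with
$\sigma=\pm1$. Consequently, if a polynomial $M$ in $\xi,\eta$ over this ring satisfies
$M\equiv DM\equiv0$, then $f^2$ divides $M$.

For $M=2fD^2f-(Df)^2+u^2$, we have $M\equiv0$ and $DM=2fD^3f\equiv0$. For
$M=\theta f+2f$, we have $M\equiv0$, and \eqref{comm} gives
$DM=\theta Df+Df\equiv\sigma(\theta u+u)=0$. Therefore $V$ and $\varphi$ have no pole.

Now \eqref{polar} gives $V(\vartheta,w)\equiv-3\sigma\varphi u$, and hence
$V(\vartheta,\vartheta)\equiv0$. The Gram identity
$$V(\vartheta,\vartheta)V(w,w)-V(\vartheta,w)^2=u^2\det V$$
yields $\det V\equiv-9\varphi^2$.
\end{proof}

\subsection{The polynomial $Z$}
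We set
$$Z=\frac{G^3(\det V+9\varphi^2)}{Q}\in k(x,y).$$

\begin{lem}\label{Z}
\leavevmode
\begin{enumerate}
\item Let $C$ be a component of $G$ of multiplicity $n$. Then $V$ has a pole of order
exactly two along $C$. Also $\ord_CZ\geq3n-3$, with equality if and only if $C$ is not
a line.
\item The coefficients of $G^2V$ are polynomials of degree at most $4e-2$, and $Z$ is a
polynomial of degree less than $2e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $s$ be an irreducible polynomial defining $C$. Then $L=-nDs/(2s)+B$, where $B$
has no pole along $C$. By \eqref{rat},
$$V=\frac{n(n+4)}4\,\frac{(Ds)^2}{s^2}-\frac ns\,(D^2s+B\,Ds)+O(1).$$
Since $n+4\leq2e+4<p$, the first coefficient is nonzero. Taking the determinant, we get
$$\det V=-\frac{n^2(n+4)}4\,\frac{\kappa}{s^3}+O(s^{-2}),\qquad
\kappa=s_{xx}s_y^2-2s_{xy}s_xs_y+s_{yy}s_x^2 .$$
Also $\ord_C\varphi^2\geq n-2\geq-1$ by \eqref{rat}. It remains to see that $\kappa$
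vanishes on $C$ exactly when $C$ is a line. For a line this is clear. Otherwise, near a
smooth point and in suitable affine coordinates, $C$ is a graph $y=ax^j+\cdots$ with
$a\neq0$ and $2\leq j\leq\deg C<p$. Then $\kappa=-s_y^3\,d^2y/dx^2$ is nonzero on $C$.

(2) By \eqref{rat}, Lemma \ref{onA} and (1), neither $G^2V$ nor $Z$ has a pole in the
affine plane. Define the degree of a fraction as the degree of its numerator minus that
of its denominator. The coefficients of $L$ have degree at most $-1$, those of
$Gu^2/Q^2$ have degree at most $2e+2p-2d=-4$, and $\deg\Lambda\leq p-1$. Hence the
coefficients of $V$ have degree at most $-2$, and $\deg\varphi^2\leq-6$. Therefore
$\deg Z\leq6e-4-d$, which is less than $2e$ by \eqref{small}.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}
Suppose that every simple component of $G$ is a line.

\smallskip\noindent{\bf Step 1.} {\it Every component of $G$ is a rational line.}

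By Lemma \ref{Z} (1), $Z$ vanishes on every simple component. It vanishes to order at
least $3n-3\geq n$ on a component of multiplicity $n\geq2$. Thus $G$ divides $Z$, and
Lemma \ref{Z} (2) gives $Z=0$. By Lemma \ref{Z} (1) again, all components of $G$ are
lines. Each of them meets the curve $Q=0$ in at least two points, since $\cA$ is not a
pencil. These points are rational by Lemma \ref{sing} (1).

\smallskip\noindent{\bf Step 2.} {\it $\varphi=0$.}

By Step 1, $\Lambda$ is a polynomial of degree at most $p-1$. Since $\varphi=-\Lambda/f$
has no pole along the lines of $\cA$, the polynomial $Q$ divides $\Lambda$. As $d>p-1$,
we have $\Lambda=0$.

\smallskip\noindent{\bf Step 3.} {\it $V=0$.}

By Step 2 and \eqref{polar}, $\vartheta$ lies in the kernel of $V$. Hence $G^2V=\psi u^2$
for some $\psi\in k(x,y)$. By Lemma \ref{Z} (2), $\psi X^2$ and $\psi Y^2$ are polynomials
of degree less than $2p$. Since $X$ and $Y$ are coprime of degree $p$, we have $\psi=0$.

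\smallskip
Since $e\geq1$, the curve $G$ has a component, and $V$ has a pole along it by Lemma
\ref{Z} (1). This contradicts Step 3. \qed

\section{Determination of the simple components}\label{det}

In this section, we show that every simple nonlinear component of $G$ is a rational
conic through many triple points. This will prove Theorem \ref{Main}.

By Proposition \ref{exist}, we can fix a simple component $C$ of $G$ of degree $c\geq2$.
Note that $2c\leq4e<p$. Let $\gamma$ be the genus of its normalization, and let $N$ be the
number of branches of $C$ centered at triple points of $\cA$.

\subsection{Triple points on $C$}

\begin{prop}\label{count}
We have
\begin{equation}\label{N}
c(d-4e+6)+2(2\gamma-2)\ \leq\ N\ \leq\ c(2e-3)-(2\gamma-2).
\end{equation}
In particular,
\begin{equation}\label{genus}
3(2\gamma-2)\leq c(6e-9-d).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{adj} to $F=G$. Let $b$ be a branch of $C$ with center $P$. Put $m=m_P$
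and $r=r_b$, and let $\mu$ be the multiplicity of $G$ at $P$. By Lemma \ref{sing} (1),
we have $m=0$ or $m\geq3$.

Suppose $m=0$. Then $v_b(Q)=0\leq2\lambda_b$.

Suppose $m=3$. By Lemma \ref{sing} (3), we have $\lambda_b\geq1$ and
$v_b(Q)=3\leq2\lambda_b+1$.

Suppose $m\geq4$. Then $\mu\geq m$, so $\lambda_b\geq r(m-2)+1$. Let $H\in\cA$ pass through
$P$. The other branches of $G$ at $P$, counted with the multiplicities of their components,
contribute at least $\mu-r$ to the intersection number of $G$ and $H$. Thus
$$v_b(\alpha_H)\leq2m-4-(\mu-r)\leq r+m-4.$$
At most one of the $m$ lines has $v_b(\alpha_H)>r$. Therefore
$$v_b(Q)\leq mr+m-4\leq r(2m-4)\leq2\lambda_b .$$

Summing over all branches, we obtain $cd\leq N+2\sum_b\lambda_b$ and
$N\leq\sum_b\lambda_b$. Since $\sum_b\lambda_b=c(2e-3)-(2\gamma-2)$, these are the
inequalities \eqref{N}. Comparing the two ends of \eqref{N} gives \eqref{genus}.
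\end{proof}

\subsection{Absence of simple components of degree at least three}
Suppose $c\geq3$. Then $e\geq2$, so $p>16$ by \eqref{small}. Triple points are rational,
and hence Lemma \ref{SV} applies. Together with the left inequality of \eqref{N}, it gives
$$8c(d-4e+6)\leq12(2\gamma-2)+3c(p+8).$$
We substitute \eqref{genus} and divide by $c$ to get
$$8(d-4e+6)\leq4(6e-9-d)+3(p+8),$$
that is, $12d+60\leq56e+3p$. Since $e=d-p-2$, this says
$$44d\geq53p+172,$$
contrary to the assumption $d\leq53p/44$. Therefore $c=2$.

\subsection{The case of a conic}
Now $C$ is a smooth conic and $\gamma=0$. By \eqref{N},
$$N\geq2(d-4e+4)=2(4p-3d+12)\geq\frac{17p}{22}+24 .$$
In particular, $C$ has more than four rational points. So $C$ coincides with its Frobenius
conjugate, that is, $C$ is rational. Take a triple point $P$ on $C$. The tangent line of $C$
at $P$ is rational, and it is one of the tangent lines of the node of $G$ at $P$.

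If $p\equiv2\pmod3$, this contradicts Lemma \ref{sing} (3). Hence the assumption
$d\leq53p/44$ is impossible, and Theorem \ref{Main} (1) holds.

Suppose $p\equiv1\pmod3$. The $N>3p/4$ triple points on $C$ correspond to trisecants of $S$
touching the dual conic of $C$. Moreover, \eqref{genus} reads $d\leq6e-6$, which is
$5d\geq6p+18$. This proves Theorem \ref{Main} (2). \qed

\medskip
It remains to pass to higher dimensions.

\begin{proof}[Proof of Corollary \ref{high}]
Put $\nu=(p^{n-1}-1)/(p-1)$. Suppose that a line $\ell$ contains exactly two points of $S$.
Each of the $\nu$ planes through $\ell$ meets $S$ in a set without tangents. By Theorem
\ref{Main} (1), each plane contains more than $53p/44-2$ points of $S\setminus\ell$, and the
bound follows. If there is no such line, then each of the $p\nu+1$ lines through a fixed point
of $S$ contains at least two further points of $S$. Thus $|S|>2p\nu$.
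\end{proof}

\begin{rem}
The congruence on $p$ is used only to exclude rational conics. Such a conic has $p+1$ rational
points, while at most $2d/3<p$ triple points can lie on it. Hence counting the rational points
of $C$ cannot remove the alternative in Theorem \ref{Main} (2).
\end{rem}

\end{document}
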